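# Chimera patterns of arbitrary shape in a single 2D array of neurons with nonlocal coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of 2D arrays of FitzHugh–Nagumo neurons with nonlocal rotational coupling have revealed several types of chimera-like patterns, reached by varying the coupling strength, the coupling radius or the set of links. Here we prove that one array with fixed parameters supports patterns of every shape. In the relaxation regime, with coupling phase slightly below $\pi/2$, there is an open set of parameters and a $\delta>0$ such that every set of at most $\delta N^2$ sites of the $N\times N$ array is the detuned domain of an attractor. The neurons of this set fire exactly $1+1/q$ times as fast as the coherent ones, and each takes any of $q$ phases. The patterns last forever, tolerate small mismatch and bounded noise, and are exponentially numerous in $N^2$. We further prove that, for every time-scale ratio and coupling phase, one fixed removal of links lets a weakly coupled array hold every grey-scale picture, with no restriction on area.

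## I. Introduction

Identical oscillators with symmetric coupling can split into a coherent and an incoherent group. This chimera state (CS) was discovered in phase models [1,2] and later found in rings of FitzHugh–Nagumo (FHN) neurons with rotational coupling [3]. Tian, Zhang, Wang and Liu [4] simulated the 2D version of this model. They reported traveling, stripe, spot, gridding and multicolumn patterns, and obtained more by removing links. Schmidt et al. [5] found spots, rings, stripes and grids with a circular kernel. Later work described solitary states, in which individual FHN neurons leave the synchronized population [6,7]. Schülen et al. [8] traced such states to CSs by a numerical bifurcation analysis of one neuron driven by the bulk, for a different, global coupling.

These studies have three features in common. (1) Their evidence is numerical and covers finite times, whereas CSs of finite networks can be transients [9]. (2) The shapes form a short list, and different shapes usually require different parameters. (3) The exponential multistability seen or expected in other models [10,11] has, to our knowledge, not been proved for the FHN array. The closest rigorous results we know concern weak chimeras, that is, states with partial frequency synchrony, in small or modular networks of phase oscillators with chosen coupling functions [12,13].

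Two questions follow. Does the array of Ref. [4] have permanent CSs at all? And how many shapes can one system hold? Ref. [4] raised the second question in connection with memory and aimed at most of the known types. We show that a single array holds all shapes of small enough area, for the square kernel and for both link-removal schemes of Ref. [4]. We also give a removal scheme that lifts the restriction on area. It works at the values $\epsilon=0.05$, $a=0.5$, $\phi=\pi/2-0.1$ used there.

Section II introduces the model and the facts we need about one neuron. Section III states and proves the two theorems. Section IV discusses the mechanism and the limits of the results.

## II. Model description

Let $x_i=(u_i,v_i)$, $i\in\mathbb Z_N^2$, and $f(u)=u-u^3/3$. The model of Ref. [4] is

$$\dot x_i=F(x_i)+c\,\mathcal B\,(X_i-x_i)+h_i(t),\tag{1}$$

$$F(u,v)=\begin{pmatrix}(f(u)-v)/\epsilon\\ u+a\end{pmatrix},\qquad \mathcal B=\begin{pmatrix}1/\epsilon&0\\0&1\end{pmatrix}\begin{pmatrix}\cos\phi&\sin\phi\\-\sin\phi&\cos\phi\end{pmatrix}.$$

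Here $X_i$ is the mean of $x_j$ over the neurons that send a link to $i$. We have added a perturbation $h_i$, which is zero in Ref. [4]. Throughout, $a=1/2$.

For a kernel $K=-K\subset\mathbb Z_N^2\setminus\{0\}$, the inputs of $i$ are $i+K$. We call $K$ *$\sigma$-wide* if it contains a $w\times w$ block of offsets with $w$ even and $w\ge\sigma N$. The square kernel of radius $r$ is $\sigma$-wide if $r\ge\sigma N+1$. The two pruned kernels of Ref. [4] are $\sigma$-wide whenever a retained band of rings has width at least $\sigma N+1$.

A *firing* is an upward crossing of $u=-a$. Let $M_i(t)$ count the firings of neuron $i$ in $[0,t]$. Its mean phase velocity over that interval is $\omega_i=2\pi M_i(t)/t$.

An isolated neuron has a limit cycle $\Gamma=(U,V)$, of period $T$. It is exponentially stable for every $\epsilon>0$, as a Dulac–Cherkas function [14] shows. Put $\tilde u=U+\frac12$, $\tilde v=V-f(-\frac12)$ and

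$$\Psi=\tilde v^2+\tilde v\,[f(-\tfrac12)-f(U)]+\epsilon(\tilde u^2-\tfrac14).$$

Then

$$\dot\Psi+\epsilon^{-1}(U^2-1)\Psi=\tfrac23\big(\tilde u^2-\tfrac38\tilde u-\tfrac12\big)^2+\tfrac{31}{96}\tilde u^2+\tfrac1{48}>0 .$$

Since $\oint(1-U^2)\dot U^2dt=0$, some extremum of $U$ has $|U|>1$, and there $\Psi=\epsilon(\tilde u^2-\frac14)>0$. As $\Psi$ cannot cross zero downward, it is positive on the whole cycle. Dividing by $\Psi$ and integrating gives $\oint(U^2-1)dt>0$, which is the stability condition.

We choose the time origin so that $V(0)=0$ and $U(0)>0$. As $\epsilon\to0$, $\Gamma$ approaches the singular cycle $(U_0,V_0)$. This cycle follows $V_0=f(U_0)$ from $U_0=2$ to $1$, jumps to $-2$ at a time $\theta_1$, follows the cubic to $-1$, and jumps back to $2$. The times spent on the two branches are

$$T_R=1-\tfrac34\ln\tfrac53,\qquad T_L=2-\tfrac34\ln3,\qquad T_R<T_L<2T_R,\tag{2}$$

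where the last inequality is equivalent to $3>25/9$. Let $T_0=T_R+T_L$.

We use the following classical facts [15]. The period $T$ tends to $T_0$, and the orbit converges in the Hausdorff distance. On bounded time intervals $V\to V_0$ uniformly, and $U\to U_0$ uniformly away from the jump times. The function $U$ has one maximum and one minimum per period. In particular, for small $\epsilon$ we have $|U|\le3$ and $|V|\le1$, and $U$ crosses any fixed compact subinterval of $(-1,1)$ in time $O(\epsilon)$.

## III. Analytical results

**Patterns of arbitrary shape in one array.** Our main result is the following.

**Theorem 1.** *Let $0<\sigma<1/2$ and $\bar c>0$. There is $\phi_0<\pi/2$ with the following property. For every $\phi\in(\phi_0,\pi/2)$, every sufficiently large integer $q$, and then every sufficiently small $\epsilon>0$, there exist $c\in(0,\bar c]$ and a $qT$-periodic curve $\Xi$ that fires $q+1$ times per period. For every small $\nu>0$ there is then a $\delta>0$ such that the following holds.*

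*Take any $N$, any $\sigma$-wide kernel, any set $S$ of at most $\delta N^2$ sites, and any labels $\ell_i\in\{0,\dots,q-1\}$. Put*

$$P_i(\theta)=\Gamma(\theta)\quad(i\notin S),\qquad P_i(\theta)=\Xi(\theta+\ell_iT)\quad(i\in S).$$

*If $|x_i(0)-P_i(0)|\le\delta$ and $|h_i(t)|\le\delta$ for all $i$ and $t$, then there is a piecewise linear function $\theta(t)$, with $\theta(0)=0$ and $|\dot\theta-1|<\nu$, such that*

$$|x_i(t)-P_i(\theta(t))|<\nu\quad\text{for all } i \text{ and all } t\ge0,\tag{3}$$

$$M_i(t)=\frac{\theta(t)}T+O(1)\ \ (i\notin S),\qquad M_i(t)=\Big(1+\frac1q\Big)\frac{\theta(t)}T+O(1)\ \ (i\in S).\tag{4}$$

*For $h=0$, each $S$ gives a different attractor. The array thus has at least $\binom{N^2}{\lfloor\delta N^2\rfloor}\ge\delta^{-\lfloor\delta N^2\rfloor}$ coexisting attractors.*

The set $S$ may be a stripe, a spot, a grid, any number of columns, or any binary image of side $\lfloor\sqrt\delta N\rfloor$ placed anywhere. The $q$ points $\Xi(\theta+\ell T)$ are distinct, so random labels make $S$ spatially incoherent. A small change of $\epsilon,a,c,\phi$, even one that varies between neurons, can be absorbed in $h_i$. The conclusions therefore hold on an open set of parameters.

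The proof first shows that a neuron driven by the coherent population is bistable. It then places such neurons in the array.

**A neuron driven by the coherent population.** As in Ref. [8], we replace $X_i$ by $\Gamma$:

$$\dot x=F(x)+c\,\mathcal B\,(\Gamma(t)-x).\tag{5}$$

Put $\alpha=c\cos\phi$, $\beta=c\sin\phi$, $k=\beta(2+\beta)$ and $y=V+(1+\beta)(v-V)$. Then (5) becomes

$$\epsilon\dot u=e:=f(u)-y+\alpha(U-u),\qquad \dot y=u+a+k(u-U)+\alpha(V-y).\tag{6}$$

The first lemma says that the $k$-term speeds the neuron up, whether it leads or lags the drive. Let $s=U_0+a$.

**Lemma 1.** *For all $\psi$,*

$$J(\psi):=\int_0^{T_0}\Big(1-\frac{s(t)}{s(t+\psi)}\Big)dt\ \ge\ \tfrac13\operatorname{dist}(\psi,T_0\mathbb Z).$$

*Proof.* Take $\psi\in[0,T_0)$. Let $d=\operatorname{dist}(\psi,T_0\mathbb Z)$ and $\mu=\min(d,T_R)$. Along the right branch $|s|$ decreases from $5/2$ to $3/2$, and along the left branch from $3/2$ to $1/2$.

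The times with $t+\psi$ on the right branch and $t$ on the left have measure $\mu$, and there the integrand is at least $6/5$. The times with the opposite arrangement also have measure $\mu$, and there it is at least $2$.

Now let both points lie on a branch of duration $L$, and measure $t$ from its start. The integrand is negative only if $0\le t\le L-\psi$. As $|s|$ drops by $1$ along the branch,

$$\int_0^{L-\psi}\big(|s(t)|-|s(t+\psi)|\big)dt\le\min(\psi,L-\psi)\le\min(d,L/2)\le\mu,$$

by (2). Dividing by the minimum of $|s|$ on each branch bounds the total loss by $(\frac23+2)\mu$. Hence $J\ge(\frac{16}5-\frac83)\mu=\frac8{15}\mu$. Finally, $\mu\ge\frac23d$ because $T_0<3T_R$. ∎

In the next lemma $C$ and $C_1$ are absolute constants. The symbol $o(1)$ denotes a quantity that tends to zero with $\epsilon$, uniformly in the starting point and in $(\alpha,k)$ on compact subsets of $(0,c_*]^2$.

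**Lemma 2.** *There is $c_*>0$ such that the following holds for $0<\alpha,k\le c_*$ and small $\epsilon$. A solution of (6) that starts at time $t_0$ on the section $y=0$, $u\in I=[3/2,2]$, fires once and returns to the interior of the section at a time $t_1$. The return map $R(t_0,u_0)=(t_1,u_1)$ is analytic, and $0<\det DR<1/2$. Let $g=T-(t_1-t_0)$ be the time gained on the drive, and let $m=\operatorname{dist}(t_0,T\mathbb Z)$. Then*

*(a) $|g|\le C(k+\alpha^{2/3})+o(1)$.*

*If also $\sqrt\alpha\le c_*k$, then*

*(b) $g\ge km/4-C_1\alpha^{7/6}$, and*

*(c) $g\ge3\alpha/2$ when $t_0=\alpha$.*

*Proof.* By periodicity we may assume $t_0\in[0,T]$.

*Step 1: the turn.* While $|y|\le1$, the sign of $e$ keeps $|u|\le3$. Hence $|e-f(u)+y|\le6\alpha$ and $|\dot y-u-a|\le6k+2\alpha$.

In the first stage $u\ge1/2$ and $\dot y\ge1/2$. The level $u=1$ cannot be reached while $y<2/3-6\alpha$, because $e>0$ there. Once $y\ge2/3+7\alpha$ we have $e\le-\alpha$, so $u$ reaches $1/2$ in time $o(1)$. It then crosses $[-3/2,1/2]$ in time $O(\epsilon)$, since $e\le-1/C$ on that interval.

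In the second stage $u\le-3/4$ and $\dot y\le-1/8$. By the same argument, $u<-1$ while $y>-2/3+6\alpha$, and the stage ends before $y$ falls below $-2/3-7\alpha-o(1)$. Then $u$ crosses $[-3/4,3/2]$ in time $O(\epsilon)$.

In the third stage $y$ rises to $0$ with $u>3/2$. For $y\ge-1/4$ and $u\ge1.9$ we have $e\le-1/C$, so the return has $u<2$. The return is transversal, so $R$ is analytic.

Write the values of $y$ at the two crossings of $u=-a$ as $2/3+\Delta_1$ and $-2/3-\Delta_2$. We have shown that $|\Delta_{1,2}|\le7\alpha+o(1)$. Let $\Delta=\max(\Delta_1,\Delta_2,0)$.

*Step 2: the fast variable.* The function $W=u^2/2-u^4/12-yu+\alpha(Uu-u^2/2)$ satisfies $\dot W=e^2/\epsilon-u\dot y+\alpha u\dot U$. Since $U$ has uniformly bounded variation,

$$\int_{t_0}^{t_1}e^2\,dt\le C\epsilon.\tag{7}$$

Let $u_+(y)\ge1$ and $u_-(y)\le-1$ be the outer roots of $f(u)=y$, continued by $\pm1$ beyond the folds. Put $\bar u=u_+(y)$ when $u>-a$ and $\bar u=u_-(y)$ when $u<-a$.

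The functions $u_\pm$ are Hölder continuous with exponent $1/2$. During the three stages, $|u|<1$ occurs only when $y$ is within $7\alpha+o(1)$ of the fold value. Hence in these stages

$$|u-\bar u|\le C(\alpha+|e|)^{1/2}.$$

It follows that $\int(1-u^2)dt\le-1/C$. By Liouville's formula,

$$\det DR=\frac{\dot y(t_0)}{\dot y(t_1)}\exp\int_{t_0}^{t_1}\Big(\frac{1-\alpha-u^2}\epsilon-\alpha\Big)dt\in(0,\tfrac12).$$

The times with $|\bar u|<1+\alpha^{1/3}$ have measure at most $C\alpha^{2/3}+o(1)$. At the other times of the three stages $|u|>1$, and so $|f(u)-f(\bar u)|\ge\alpha^{1/3}|u-\bar u|$. This gives $|u-\bar u|\le\alpha^{2/3}|U-u|+\alpha^{-1/3}|e|$. Integrating both bounds,

$$\int|u-\bar u|\,dt\le C\alpha^{7/6}+C\alpha^{2/3}\int|U-\bar u|\,dt+o(1).\tag{8}$$

*Step 3: the phase.* Define $\Theta$ before, between and after the two crossings by

$$\int_0^y\frac{d\eta}{u_+(\eta)+a},\qquad \theta_1+\int_{2/3}^y\frac{d\eta}{u_-(\eta)+a},\qquad T_0+\int_0^y\frac{d\eta}{u_+(\eta)+a},$$

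respectively. When $|y|\le2/3$ we have $y=V_0(\Theta)$ and $\bar u+a=s(\Theta)$. The remaining times have measure at most $C\Delta+o(1)$. At the crossings $\Theta$ jumps by

$$j_1=-\tfrac43\Delta_1(1+O(\sqrt\alpha)),\qquad j_2=-\tfrac{12}5\Delta_2(1+O(\sqrt\alpha)).$$

Write $|j|=|j_1|+|j_2|$, so that $|j|\le C\alpha+o(1)$.

Let $\psi=\Theta-t$, $\psi_0=-t_0$ and $\Omega=\sup|\psi-\psi_0|$. Then $g=\psi(t_1)-\psi_0+o(1)$. Between the jumps, (6) gives

$$\dot\psi=k\Big(1-\frac{U+a}{\bar u+a}\Big)+\frac{(1+k)(u-\bar u)+\alpha(V-y)}{\bar u+a}=:k\Big(1-\frac{s(t)}{s(t+\psi_0)}\Big)+E.$$

For a periodic function of bounded variation, moving the argument by at most $\Omega$ at each time changes the function by at most $C\Omega$ in $L^1$. This applies to $s$, $1/s$ and $V_0$. So the first term on the right has $L^1$ norm at most $Ckm+o(1)$. Likewise, $U-\bar u$ and $V-y$ have $L^1$ norms at most $C(m+\Omega+\Delta)+o(1)$. With (8),

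$$\int|E|\,dt\le C\big[k(\Omega+\Delta)+\alpha^{2/3}(m+\Omega)+\alpha^{7/6}\big]+o(1).\tag{9}$$

Now $\Omega\le Ckm+\int|E|+|j|+o(1)$ and $\Delta\le C|j|$. For small $c_*$ the $\Omega$-terms on the right can be absorbed, which leaves

$$\Omega\le C\big[(k+\alpha^{2/3})m+\alpha^{7/6}+|j|\big]+o(1).\tag{10}$$

This proves (a). The duration of the turn differs from $T_0$ by at most $\Omega$. Hence (9) and (10) also give

$$|g-kJ(\psi_0)-j_1-j_2|\le C\big[(k^2+\alpha^{2/3})m+\alpha^{7/6}+k|j|\big]+o(1).\tag{11}$$

*Step 4: backward jumps are small.* For $u\ge1/2$, the identity $f(u)=\frac23-\frac13(u-1)^2(u+2)$ gives

$$e\le\tfrac23-y+\alpha(U-1)+\alpha^2.\tag{12}$$

Suppose $y\ge2/3$ in the first stage. Then $\Theta$ is within $C\alpha+o(1)$ of $\theta_1$. By (10), $t$ is within $C(m+\alpha)+o(1)$ of $\theta_1$ modulo $T_0$. Hence $V\ge2/3-C(m+\alpha)-o(1)$, and Hausdorff convergence gives $U\le1+C\sqrt{m+\alpha}+o(1)$.

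Since $\dot y\ge1/2$, (7) and (12) force $\Delta_1\le C\alpha\sqrt{m+\alpha}+o(1)$. The mirror argument applies to $\Delta_2$. Thus

$$\Delta\le C\sqrt\alpha\,(m+\alpha)+o(1).$$

For small $k$ we have $j_1+j_2-Ck|j|\ge-C\Delta$. Inserting this and Lemma 1 into (11) proves (b).

*Step 5: a forward jump.* Let $t_0=\alpha$, and write $\varrho$ for any quantity that is $O(k+\alpha^{1/6})+o(1)$. By (9) and (10), $\psi=-\alpha(1+\varrho)$ until the first jump.

Suppose the first stage lasted until $\theta_1+\eta$, for a small fixed $\eta>0$. On $[\theta_1+\eta/2,\theta_1+\eta]$ we would have $y\ge2/3-2\alpha$ and $U\le-2+C\eta+o(1)$. Then (12) gives $e\le-\alpha/2$ on that interval, contradicting (7).

So the neuron jumps by time $\theta_1+o(1)$, when $\Theta\le\theta_1-\alpha(1+\varrho)$. Hence $\Delta_1\le-\frac32\alpha(1+\varrho)$ and $j_1\ge2\alpha(1+\varrho)$. Step 4 gives $j_2\ge-C\alpha^{3/2}-o(1)$. Now (11) gives $g\ge2\alpha(1+\varrho)$, which proves (c). ∎

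**Stability of synchrony.** Linearize (1) about $x_i=\Gamma$ and decompose into spatial modes [16]. A mode with Laplacian eigenvalue $\lambda$ obeys

$$\epsilon\dot\xi=p(t)\xi-b\eta,\qquad \dot\eta=b\xi-A\eta,\tag{13}$$

with $A=\alpha\lambda$, $b=1+\beta\lambda$ and $p=1-U^2-A$. Let $\mathcal T=\{t:U^2<1-A/4\}$.

**Lemma 3.** *Fix $A_0>0$. Let $A_0\le A\le1$ and $1\le b\le2$. Let $p$ be any function with $p\le1$ everywhere and $p\le-A/2$ outside $\mathcal T$. For small $\epsilon$, the energy $Q=\epsilon\xi^2+\eta^2$ of (13) satisfies $Q(T)\le e^{-AT/2}Q(0)$. Moreover, on $[0,T]$,*

$$Q\le2Q(0),\qquad |\xi(t)|\le C\big(e^{-At/2\epsilon}|\xi(0)|+Q(0)^{1/2}\big),$$

*where $C$ depends only on $A_0$.*

*Proof.* The set $\mathcal T\cap[0,T]$ has measure at most $C\epsilon$ and is bounded away from $0$. Thus $\int_{t'}^tp\le-A(t-t')/2+C\epsilon$. Variation of constants gives

$$|\xi(t)|\le Ce^{-At/2\epsilon}|\xi(0)|+C\max|\eta|.$$

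Next, $\dot Q=2p\xi^2-2A\eta^2\le-AQ+3\xi^2\mathbf 1_{\mathcal T}$. The bound on $\xi$ gives $\int_{\mathcal T}\xi^2\le C\epsilon\max Q$. Hence $\max Q\le2Q(0)$ and $Q(T)\le(e^{-AT}+C\epsilon)Q(0)$. ∎

The lemma also controls the solutions of (5) that start on the section at $t_0=0$. The exact difference $(\xi,\eta)=x-\Gamma$ solves (13) with $\lambda=1$, except that now

$$p=1-\alpha-(U+\xi/2)^2-\xi^2/12.$$

Initially $\eta=0$ and $|\xi|\le1/3$, so $Q(0)\le\epsilon$. While $U\ge3/2$ and $|\xi|\le1/2$ we have $p\le-1/2$, so $\xi$ decays to $O(\sqrt\epsilon)$ within a short fixed time. Afterwards the hypothesis on $p$ holds as long as $|\xi|\le\alpha/12$. By the lemma and continuity, $\xi$ and $\eta$ remain $O(\sqrt\epsilon)$. For each fixed $n$, the $n$th return time is therefore

$$t_n=nT+o(1)\qquad\text{when } t_0=0,\ u_0\in I.\tag{14}$$

**A second stable response.** We may decrease $\bar c$ so that $\bar c\le1/2$ and $\alpha,k\le c_*$ whenever $c\le\bar c$ and $0<\phi<\pi/2$.

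**Proposition 4.** *Let $\phi<\pi/2$ be close enough to $\pi/2$, and let $q$ be large enough. There is $c_1>0$ such that, for every small $\epsilon$, Eq. (5) has for some $c\in[c_1,\bar c]$ an asymptotically stable $qT$-periodic solution $\Xi$ that fires $q+1$ times per period.*

*Proof.* Let $G=R^{q+1}-(qT,0)$. Its fixed points are $qT$-periodic solutions with $q+1$ firings per period, and $0<\det DG<1/2$. We seek an attracting fixed point.

*An orbit that gains a full turn.* First take $c=\bar c$. As $\phi\to\pi/2$, $\alpha\to0$ while $k$ tends to a positive limit. So we may assume that $\sqrt\alpha\le c_*k$ and that $\tau=\alpha^{9/8}$ satisfies

$$k\tau/4\ge2C_1\alpha^{7/6},\qquad C_1\alpha^{7/6}\le\tau<\alpha/2 .$$

Start at $t_0=\alpha$ with any $u_0\in I$, and let $\psi_n=nT-t_n$ be the lead after $n$ turns. By Lemma 2(c), $\psi_1\ge\alpha/2>\tau$. By Lemma 2(b), the lead grows by at least $C_1\alpha^{7/6}$ per turn while it lies in $[\tau,T-\tau]$, and it never drops by more than $\tau$ in one turn. Once it is at least $T-2\tau$, it therefore stays so. Since $T<2$, for every $q\ge2/(C_1\alpha^{7/6})$ we get

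$$t_{q+1}-qT\le2\tau<\alpha.\tag{15}$$

*A fixed point of positive index.* Consider the rectangle $\mathcal R=[0,\alpha]\times I$. The vector field $G-\mathrm{id}$ points strictly inward on its boundary. This follows from (14) on $t_0=0$, from (15) on $t_0=\alpha$, and from Lemma 2 on the other two sides. So the fixed point index of $G$ in $\mathcal R$ is $+1$.

The fixed points in $\mathcal R$ are isolated. Indeed, $\det DG<1$ implies that $DG-\mathrm{Id}$ has rank at least one. Near a fixed point, the fixed set is thus the zero set of an analytic function on an analytic arc, so it is a point or the whole arc. The nonisolated fixed points would form a compact one-dimensional manifold without boundary inside $\mathcal R$, which would contain a closed curve. On the disc bounded by this curve, Stokes' theorem would give $\int\det DG$ equal to the area of the disc. This is impossible. Hence some isolated fixed point has positive index.

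Suppose this point has a multiplier $1$. The other multiplier lies in $(0,1)$. By the reduction principle [17], $G$ is locally conjugate to the product of a linear contraction and an increasing map of the centre manifold. The latter has an isolated fixed point of positive index, so it attracts from both sides. The fixed point of $G$ is then asymptotically stable, and we are done.

*Continuation.* Otherwise $\det(\mathrm{Id}-DG)>0$. We follow the fixed point as $c$ decreases, in the spirit of Yorke and Alligood [18]. By Lemma 2(a) there is $c_1>0$, independent of small $\epsilon$, such that at $c=c_1$ any $q+1$ turns take longer than $qT$. At that value $G$ has no fixed point.

Fixed points lie in the interior of the compact cylinder $(\mathbb R/T\mathbb Z)\times I$. By the implicit function theorem, the branch can therefore be continued until $\det(\mathrm{Id}-DG)$ tends to zero along a sequence of values $c>c_1$. For such $c$ near the end,

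$$0<1-\operatorname{tr}DG+\det DG<1,\qquad 0<\det DG<1 .$$

Hence $0<\operatorname{tr}DG<1+\det DG$, and both multipliers lie inside the unit circle. ∎

Since $q$ and $q+1$ are coprime, no smaller multiple of $T$ is a period of $\Xi$. The shifts $\Xi(t+\ell T)$, $0\le\ell<q$, are therefore $q$ distinct stable solutions of (5).

**From one neuron to the array.** We now complete the proof of Theorem 1.

*Spectral gap.* The Laplacian eigenvalues are

$$\lambda_\kappa=|K|^{-1}\sum_{j\in K}\big[1-\cos(2\pi\kappa\cdot j/N)\big]\in[0,2].$$

For $\kappa\ne0$, choose a coordinate with $0<|\kappa_1|\le N/2$ and put $\vartheta=\pi|\kappa_1|/N$. The mean of $e^{2\pi\mathrm i\kappa\cdot j/N}$ over the $w\times w$ block has modulus at most $|\sin w\vartheta|/(w\sin\vartheta)$. If $w\vartheta\ge\pi$, this is at most $1/2$. Otherwise, as $w$ is even, it is at most $\cos(w\vartheta/2)\le\cos(\pi\sigma/2)$. Keeping only the block in the sum gives

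$$\lambda_\kappa\ge\lambda_0:=\sigma^2\big(1-\cos(\pi\sigma/2)\big).$$

Take $\epsilon$ small enough for Proposition 4 and for Lemma 3 with $A_0=c_1\lambda_0\cos\phi$. Fix $\epsilon$, $c$ and $\Xi$. No constant below depends on $N$, $K$, $S$ or the labels.

*Choice of constants.* Let $\|z\|^2=N^{-2}\sum_i|z_i|^2$, and identify a vector of $\mathbb R^2$ with the corresponding uniform state. There are $C_0,\mu,\rho>0$ such that, for every starting phase $\theta$:

1. The array linearized about $\Gamma$ sends $z$ after time $t$ to $\chi\dot\Gamma(\theta+t)$ plus a remainder of norm at most $C_0e^{-\mu t}\|z\|$, where $|\chi|\le C_0\|z\|$. This follows from Lemma 3 for $\kappa\neq0$ and from the stability of $\Gamma$ for $\kappa=0$.
2. A solution of (5) that starts within a small distance $\eta$ of $\Gamma(\theta)$ stays within $C_0\eta e^{-\mu t}$ of $\Gamma(\theta+t)$. This follows from Lemma 3 with $\lambda=1$.
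3. A solution of (5) that starts within $\rho$ of $\Xi(\theta+\ell T)$ stays within $\nu/2$ of $\Xi(\theta+t+\ell T)$ and converges to it, uniformly in $\theta$ and in the starting point.

Choose $L\ge1$ so that $C_0e^{-\mu L}\le1/4$ and the distance in item 3 is at most $\rho/4$ at time $L$. Constants $C$ may now depend on $L$ and $\sigma$. We choose $\eta$ small, then $\gamma\ll\eta$, then $\sqrt\delta\ll\gamma$.

Call a state *good at phase $\theta$* if

$$|x_i-\Gamma(\theta)|<\eta\ \ (i\notin S),\qquad |x_i-P_i(\theta)|<\rho\ \ (i\in S),\qquad \|x-\Gamma(\theta)\|<\gamma .$$

The initial state in the theorem is good at phase $0$, since $\|x-\Gamma(0)\|\le\delta+C\sqrt\delta$.

*One step.* Start from a state that is good at phase $\theta$, and put $z(t)=x(t)-\Gamma(\theta+t)$ for $0\le t\le L$. While all neurons stay in a fixed large ball, Gronwall's inequality gives $\|z\|\le C\gamma$. Since $|K|\ge\sigma^2N^2$, the Cauchy–Schwarz inequality gives

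$$|X_i-\Gamma(\theta+t)|\le\|z\|/\sigma\le C\gamma\quad\text{for every } i.$$

Each neuron therefore stays within $C\gamma$ of the solution of (5) with the same initial value. In particular, none leaves the ball. By item 2, $|z_i|\le C\eta$ outside $S$.

The nonlinear terms and $h$ thus enter the equation for $z$ with norm at most $C(\eta\gamma+\sqrt\delta)$. Let $\chi$ be the number that item 1 assigns to $z(0)$, and put $\theta'=\theta+L+\chi$. Variation of constants gives

$$\|x(L)-\Gamma(\theta')\|\le\gamma/4+C(\eta\gamma+\sqrt\delta+\gamma^2)\le\gamma/2 .$$

By items 2 and 3, the distance $|x_i(L)-P_i(\theta')|$ is at most $\eta/4+C\gamma\le\eta/2$ outside $S$, and at most $\rho/4+C\gamma\le\rho/2$ in $S$. So $x(L)$ is good at phase $\theta'$.

*Conclusion.* Iterating this step and interpolating the phases linearly proves (3). The curves $\Gamma$ and $\Xi$ cross $u=-a$ transversally. Since $x_i$ is close to $P_i(\theta)$ and $X_i$ is close to $\Gamma(\theta)$, neuron $i$ fires exactly once for each firing of $P_i$. This proves (4).

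For $h=0$, the good states form a bounded open set whose closure is mapped into the set by the time-$L$ flow. The same is then true for times near $L$, and hence for all large times. So the set contains an attractor, that is, a compact invariant set that attracts a neighbourhood of itself. By (4), the firing rates on this attractor determine $S$. ∎

**Grey-scale pictures after removing links.** Theorem 1 limits the area of the pattern and needs small $\epsilon$. Both limits disappear if links may be removed in one direction only. The construction adapts the modular networks of Refs. [12,13]. Twisted states on cycles have also been used to store phase patterns in Kuramoto networks [19]. The points specific to our setting are that all links have equal weight and that the coupling function is dictated by the neuron. Let $h=0$ and $\omega_0=2\pi/T$.

**Theorem 2.** *Let $\epsilon>0$, $\phi$ and $n\ge2$ be arbitrary. There are an integer $w$, numbers $H_1<\dots<H_n$ with smallest gap $\Delta_H$, and $c_2>0$ with the following property.*

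*Let $N$ be a multiple of $w$, let $w\le r<N/2$, and divide the array into $w\times w$ pixels. One can remove links from the square kernel network of radius $r$ so that the remaining directed network is strongly connected and vertex-transitive, and so that the following holds for all $0<c<c_2$.*

*For every assignment of a level $l\in\{1,\dots,n\}$ to each pixel, there is a nonempty open set of initial conditions for which the firing numbers within each pixel differ by a bounded amount for all time, and*

$$\limsup_{t\to\infty}|\omega_i-\omega_0-cH_l|<c\Delta_H/3$$

*for every neuron $i$ in a pixel of level $l$. This single network therefore holds all $n^{(N/w)^2}$ pictures.*

*Proof.* Parametrize $\Gamma$ by a $2\pi$-periodic phase, and let $Z$ be the gradient of the asymptotic phase along it. The interaction function is

$$H(\vartheta)=\big\langle Z(\theta)\cdot\mathcal B\,[\Gamma(\theta+\vartheta)-\Gamma(\theta)]\big\rangle_\theta .$$

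We first show that $H$ is never constant. The adjoint equation gives $Z=(\epsilon\dot\zeta,\zeta)$ for a periodic function $\zeta$, and we have $\dot V=U+a$. For $j\ne0$, the $j$th Fourier coefficient of $H$ is therefore

$$-\overline{\zeta_j}\,U_j\Big[2\sin\phi+\mathrm i\cos\phi\Big(j\omega_0+\frac1{j\omega_0}\Big)\Big].$$

The bracket never vanishes. Averaging the identity $Z\cdot F(\Gamma)=\omega_0$ gives

$$\sum_{j\ne0}(1+\epsilon j^2\omega_0^2)\,\overline{\zeta_j}\,U_j=\omega_0 .$$

So some coefficient with $j\neq0$ is nonzero, and $H'>0$ on some open interval. Choose $m\ge3$ such that this interval contains $n$ multiples $\vartheta_1<\dots<\vartheta_n$ of $2\pi/m$. Put $H_l=H(\vartheta_l)$. Fix $\rho>0$ so small that, within distance $\rho$ of each $\vartheta_l$, we have $0<a_-\le H'\le a_+$ and $|H-H_l|<\Delta_H/6$.

Split each pixel in the same way into $m$ groups of $p$ neurons, where $mp=w^2$. Here $p$ can be arbitrarily large. A neuron of group $\mathsf g\in\mathbb Z_m$ keeps its inputs from all neurons of group $\mathsf g+1$ in its own pixel. It also keeps the four inputs at offsets $(\pm w,0)$ and $(0,\pm w)$. This network is strongly connected. Pixel translations, together with cyclic shifts of the groups and permutations inside groups performed in all pixels at once, act transitively on it.

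Each neuron receives a forcing $O(c)$. As $\Gamma$ is exponentially stable, neurons that start within $O(c)$ of it stay within $O(c)$. First-order averaging of the asymptotic phases [20], which changes each phase by $O(c)$, gives

$$\dot\theta_i=\omega_0+\frac cp\sum_{j\in\text{next group}}H(\theta_j-\theta_i)+O\Big(\frac cp+c^2\Big).\tag{16}$$

The four external links are included in the error. The constants do not depend on $p$ or $N$, since the coupling is an average of bounded smooth pair interactions.

In a pixel of level $l$, put $d_i=\theta_i-\mathsf g\,\vartheta_l-(\omega_0+cH_l)t$ for $i$ in group $\mathsf g$, and let $D=\max d_i-\min d_i$. While $D\le\rho$, Eq. (16) becomes, in the slow time $ct$,

$$d_i'=\frac1p\sum_{j\in\text{next group}}a_{ij}\,(d_j-d_i)+O(1/p+c),\qquad a_-\le a_{ij}\le a_+ .$$

The propagator of the linear part is a stochastic matrix. Over one unit of slow time, each of its rows gives weight at least $\kappa/p$ to every neuron of group $0$, where

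$$\kappa=e^{-a_+}\min_{1\le j\le m}a_-^j/j! .$$

So $D$ grows by at most $O(1/p+c)$ during that unit of time, and at its end is at most $(1-\kappa)D+O(1/p+c)$.

Since $\kappa$ does not depend on $p$, we can take $p$ large and then $c_2$ small so that $D(0)<\rho/2$ implies $D<\rho$ forever. This holds in all pixels simultaneously. Both claims now follow from (16). ∎

## IV. Discussions and conclusion

The two parts of the rotational coupling play different roles in Theorem 1. The cross-coupling speeds up any neuron that is out of step, whether it leads or lags. The weak direct coupling stabilizes synchrony, and it also makes a slightly lagging neuron jump together with the drive. The latter effect is the fast threshold modulation of Somers and Kopell [21]. Here it turns a small lag into a small lead, so the neuron can step over the synchronous state and lap the population. This gives a reason for CSs to occur with $\phi$ slightly below $\pi/2$ and with a faster incoherent domain, as observed in Refs. [3,5].

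Nonlocal coupling is what frees the shape. Each neuron averages over a fixed fraction of the array, so a set of small area changes its input very little, wherever that set lies. For the same reason one value of $c$ serves all $\sigma$-wide kernels at once. Removing links is thus not needed to obtain arbitrary shapes. Its use, in Theorem 2, is to allow full area and many frequency levels.

The results have limits. Theorem 1 gives no numerical values for $\phi_0$, for the bound on $\epsilon$, or for $\delta$, and its interval of $c$ may be narrow. Its states are weak chimeras of solitary type with two firing rates, rather than states with an arc-shaped frequency profile. Theorem 2 covers $\epsilon=0.05$ and $\phi=\pi/2-0.1$, but it requires weak coupling and one-way links, and each of its pixels is internally frequency-locked. Neither theorem asserts that the particular trajectories simulated in Ref. [4] are permanent, or that the patterns arise from random initial data.

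In conclusion, a single 2D array of identical FHN neurons with nonlocal coupling has a permanent chimera pattern for every set of sufficiently small relative area. The number of its attractors is exponential in the number of neurons. After one fixed removal of links, the array holds every grey-scale picture.

## References

[1] Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. **5**, 380 (2002).

[2] D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. **93**, 174102 (2004).

[3] I. Omelchenko, O. E. Omel'chenko, P. Hövel and E. Schöll, Phys. Rev. Lett. **110**, 224101 (2013).

[4] C. Tian, X. Zhang, Z. Wang and Z. Liu, *Diversity of chimera-like patterns from a model of 2D arrays of neurons with nonlocal coupling*, arXiv:1701.05671.

[5] A. Schmidt, T. Kasimatis, J. Hizanidis, A. Provata and P. Hövel, *Chimera patterns in two-dimensional networks of coupled neurons*, arXiv:1701.00342.

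[6] E. Rybalova, V. S. Anishchenko, G. I. Strelkova and A. Zakharova, Chaos **29**, 071106 (2019).

[7] I. Franović, S. Eydam, N. Semenova and A. Zakharova, Chaos **32**, 011104 (2022).

[8] L. Schülen, A. Gerdes, M. Wolfrum and A. Zakharova, *Solitary routes to chimera states*, arXiv:2204.00385.

[9] M. Wolfrum and O. E. Omel'chenko, Phys. Rev. E **84**, 015201 (2011).

[10] I. Omelchenko, Y. Maistrenko, P. Hövel and E. Schöll, Phys. Rev. Lett. **106**, 234102 (2011).

[11] V. Maistrenko, O. Sudakov and Y. Maistrenko, *Spiral wave chimeras for coupled oscillators with inertia*, arXiv:2001.02167.

[12] P. Ashwin and O. Burylko, Chaos **25**, 013106 (2015).

[13] C. Bick and P. Ashwin, Nonlinearity **29**, 1468 (2016).

[14] L. A. Cherkas, Differ. Equ. **33**, 692 (1997).

[15] E. F. Mishchenko and N. Kh. Rozov, *Differential Equations with Small Parameters and Relaxation Oscillations* (Plenum, 1980).

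[16] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).

[17] Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory* (Springer, 2004), Chap. 5.

[18] J. A. Yorke and K. T. Alligood, Commun. Math. Phys. **101**, 305 (1985).

[19] A. Ogranovich, T. Guo, A. R. Venkatakrishnan, M. Shapiro, F. Bullo and F. Pasqualetti, *Oscillator-based associative memory with exponential capacity*, arXiv:2604.01469.

[20] F. C. Hoppensteadt and E. M. Izhikevich, *Weakly Connected Neural Networks* (Springer, 1997), Chap. 9.

[21] D. Somers and N. Kopell, Biol. Cybern. **68**, 393 (1993).
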